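\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asum}[thm]{Assumption}

\title[A short proof of blow-up for NLW with spatial derivatives]
{A short proof of blow-up for semilinear wave equations with spatial derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Glassey conjecture, semilinear wave equation, blow-up, lifespan}
\subjclass[2020]{35L71, 35L05, 35B33, 35B44}

\begin{document}

\begin{abstract}
We give a short proof of the sharp upper bounds, due to Shao, Takamura and Wang, on the lifespan of small solutions to $\pt^2u-\Delta u=|\nabla_xu|^p$, for $n\ge2$ and $1<p\le\frac{n+1}{n-1}$. We integrate $u$ and $\pt u$ against one exponential plane wave. The product of the two integrals, normalized and increased by $1$, satisfies a separable first-order differential inequality. Integrating it gives the critical and the subcritical bounds together, with explicit constants. The proof needs no iteration, no slicing and no cut-off in time.
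\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $p>1$. This note concerns the problem
\begin{equation}\label{eq-main}
\left\{
\begin{aligned}
&(\pt^2-\Delta)u=|\nabla_xu|^p &&\text{in }(0,T)\times\R^n,\\
&u(0,\cdot)=\ep f,\quad \pt u(0,\cdot)=\ep g &&\text{in }\R^n,
\end{aligned}
\right.
\end{equation}
with smooth compactly supported $f,g$ and a small parameter $\ep>0$. We write $T(\ep)$ for the lifespan of the solution, and
\[
m=\frac{n-1}{2},\qquad p_c(n)=1+\frac1m=\frac{n+1}{n-1}.
\]

A free wave of size $\ep$ decays like $\ep(1+t)^{-m}$. For $p$ at most the Glassey exponent $p_c(n)$, one therefore expects the solution to break down when
\begin{equation}\label{eq-heur}
\int_0^T\big[\ep(1+t)^{-m}\big]^{p-1}\,dt
\end{equation}
reaches a fixed size. For radial data, existence as long as \eqref{eq-heur} is small follows from Hidano-Wang-Yokoyama \cite{HWY} and Fang-Wang \cite{FW}. For the nonlinearity $|\pt u|^p$, Zhou \cite{Zhou} obtained the matching upper bound from a first-order ordinary differential inequality.

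For \eqref{eq-main}, blow-up results go back to Sideris \cite{Sid}, Schaeffer \cite{Sch} and Rammaha \cite{Ram87,Ram95}. The sharp upper bound for all $n\ge2$ and $1<p\le p_c(n)$ is the theorem of Shao-Takamura-Wang \cite{STW}. They derive second-order inequalities for a functional of Rammaha's type, and analyze them by two iteration lemmas, one critical and one subcritical. Sasaki-Shao-Takamura \cite{SST} shortened the critical lemma by the slicing method.

Two recent papers use exponential weights instead. In one dimension, Lai-Ren-Sasaki-Takamura \cite{LRST} reduced the problem, under suitable sign conditions on the data, to an inequality of the form
\begin{equation}\label{eq-LZ}
F''+2F'\ge c(1+t)^{-a}|F|^p .
\end{equation}
Li-Zhou \cite[Theorem 3.1]{LZ} had studied this inequality by comparison and rescaling, and \cite{LRST} treats it by iteration and slicing. Inequalities of this type also arise from exponential weights for the compressible Euler equations; see Lai-Schiavone \cite{LS}.

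For $n\ge2$, the simplest proof known to us is that of Maeder-Wolland and Takamura \cite{MT}, which also covers spatial weights and data that change sign. They test the equation against the Yordanov-Zhang function $e^{-t}\int_{S^{n-1}}e^{x\cdot\omega}dS_\omega$ of \cite{YZ}, multiplied by a cut-off in time in the manner of \cite{ISW}. Even without spatial weights, their argument needs the asymptotics of this function and two families of cut-offs with their derivative bounds, one for $p<p_c(n)$ and a logarithmic one for $p=p_c(n)$. A space-time H\"older and Young argument is then run for each family.

Our aim is to show that, as for $|\pt u|^p$, one first-order inequality suffices. Let $X(t)$ be a suitable constant multiple of $\int u(t,x)e^{x_1-t}dx$. A Gaussian integral shows that $X$ satisfies an inequality of the form \eqref{eq-LZ}. The main point is the identity
\[
\big(X(X'+X)\big)'=(X')^2+X(X''+2X'),
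\]
whose right side controls a superlinear power of $1+X(X'+X)$. Separating variables then bounds \eqref{eq-heur} itself, so the critical case needs no argument of its own.

The exponential weight, and the integration by parts that trades $u$ for $\nabla_xu$, are used in the same way in \cite{LRST,MT}. Bounding a power of a functional containing $u\,\pt u$ by its derivative is a classical device for damped wave equations; see Georgiev-Todorova \cite{GT}. Our contribution is to apply that device to \eqref{eq-LZ}. The resulting Lemma \ref{lem-ode} is a form of the Li-Zhou lemma with a proof of a few lines, and it replaces all of the iteration and cut-off arguments above.

\section{Preliminaries and main results}

We keep the hypotheses and the notion of solution of \cite{STW}.

\begin{asum}\label{asum}
The functions $f,g\in C_c^\infty(\R^n)$ are radial and non-negative. The smallest closed ball about the origin containing their supports has radius $R$, and
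\[
A_f:=\int_{\{3R/4\le x_1\le R\}}f\,dx>0 .
\]
\end{asum}

For $1<p\le p_c(n)$ and small $\ep$, the local theory of \cite[Theorems 1.2 and 1.3]{HWY} and \cite[Theorem 1.1]{FW} provides a unique radial weak solution
\begin{equation}\label{eq-class}
u\in C([0,T);H^2(\R^n))\cap C^1([0,T);H^1(\R^n))
\end{equation}
for some $T>0$. This theory is needed only to define the lifespan.

\begin{defn}[Lifespan]
$T(\ep)$ is the supremum of the times $T$ for which this solution exists on $[0,T)$.
\end{defn}

As in all of the proofs mentioned above, we use the finite speed of propagation:
\begin{equation}\label{eq-supp}
\supp u(t,\cdot)\subset\{x:|x|\le t+R\}.
\end{equation}
We recall why it holds in the class \eqref{eq-class}. Radial symmetry gives $|\nabla_xu(t,x)|\le C|x|^{-m}\|u(t)\|_{H^2}$. Hence, on compact time intervals, $|\nabla_xu|^p\le C|\nabla_xu|$ for $|x|\ge R$. The energy $E(t)$ of $u$ in $\{|x|>t+R\}$ then satisfies $E(t)\le C\int_0^tE(\tau)\,d\tau$, so it vanishes, and \eqref{eq-supp} follows.

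To state the results, put
\begin{equation}\label{eq-Cp}
q=\frac{2(p+1)}{p+3}>1,\qquad C_p=\frac{3^q}{q-1},\qquad \theta=1-m(p-1),
\end{equation}
and
\begin{equation}\label{eq-K}
I_f=\int_{\R^n}f(x)e^{x_1-R}\,dx>0,\qquad K=C_p\left(\frac{2(2\pi)^m}{I_f}\right)^{p-1}.
\end{equation}
The next two theorems are the main results of \cite{STW}.

\begin{thm}[Critical cases]\label{thm-crit}
If $n\ge2$, $p=p_c(n)$ and Assumption \ref{asum} holds, then
\[
\varlimsup_{\ep\to0^+}\ep^{p-1}\ln T(\ep)\le K<\infty .
\]
\end{thm}

\begin{thm}[Subcritical cases]\label{thm-sub}
If $n\ge2$, $1<p<p_c(n)$ and Assumption \ref{asum} holds, then
\[
\varlimsup_{\ep\to0^+}\ep^{\frac{2(p-1)}{2-(n-1)(p-1)}}\,T(\ep)\le(\theta K)^{1/\theta}<\infty .
\]
\end{thm}

\begin{rem}
The proof also gives the explicit constants recorded in \cite{STW}, and it extends to data that are not radial or change sign. See Remarks \ref{rem-const} and \ref{rem-data}, neither of which is needed for the theorems.
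\end{rem}

\section{A lemma for an ordinary differential inequality}

\begin{lem}\label{lem-ode}
Let $p>1$ and $0<T\le\infty$, and let $b:[0,T)\to[0,1]$ be continuous. If $X\in C^2[0,T)$ satisfies
\[
X''+2X'\ge b(t)|X|^p,\qquad X(0)\ge2,\qquad X'(0)+X(0)\ge0,
\]
then $\int_0^Tb(t)\,dt\le C_p$.
\end{lem}

\begin{proof}
The function $X'+2X$ is non-decreasing, so $X'+2X\ge2$. This says that $e^{2t}(X-1)$ is non-decreasing, and hence $X\ge1$. Set
\[
W=1+X(X'+X),\qquad D=(X')^2+X^{p+1}.
\]
Since $b\le1$,
\[
W'=(X')^2+X(X''+2X')\ge bD .
\]
In particular $W\ge W(0)\ge1$. Since $X\ge1$, both $|X'|$ and $X$ are at most $D^{1/2}$, and so
\[
W\le X\big(|X'|+2X\big)\le D^{\frac1{p+1}}\cdot3D^{\frac12}=3D^{1/q}.
\]
Therefore $b\le W'/D\le3^qW^{-q}W'$, and
\[
\int_0^Tb\,dt\le3^q\int_1^\infty w^{-q}\,dw=C_p .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-crit} and Theorem \ref{thm-sub}}

Let $1<p\le p_c(n)$, and let $u$ be the solution on $[0,T(\ep))$. Define
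\[
\psi(t,x)=e^{x_1-t-R},\qquad F(t)=\int_{\R^n}u\psi\,dx .
\]
By \eqref{eq-supp}, we may test the equation against $e^{x_1}$. Since $\Delta e^{x_1}=e^{x_1}$, this gives $(e^tF)''-e^tF=e^t\int|\nabla_xu|^p\psi\,dx$, that is,
\begin{equation}\label{eq-F}
F''+2F'=\int_{\R^n}|\nabla_xu|^p\psi\,dx .
\end{equation}
The right side is continuous in $t$, by \eqref{eq-class}, \eqref{eq-supp} and the embedding $H^1\subset L^p_{loc}$. So $F$ is of class $C^2$.

Write $x=(x_1,\tilde x)$ and $\rho=t+R$. On the ball $|x|\le\rho$ we have
\[
x_1\le\sqrt{\rho^2-|\tilde x|^2}\le\rho-\frac{|\tilde x|^2}{2\rho}.
\]
Integrating first in $x_1$, we get
\[
\int_{|x|\le\rho}\psi\,dx\le\int_{\R^{n-1}}e^{-|\tilde x|^2/(2\rho)}\,d\tilde x=(2\pi\rho)^m .
\]
Since $\psi=\partial_{x_1}\psi$, we have $F=-\int\psi\,\partial_{x_1}u\,dx$. H\"older's inequality and \eqref{eq-F} now give
\begin{equation}\label{eq-ODI}
|F|^p\le\big(2\pi(t+R)\big)^{m(p-1)}(F''+2F').
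\end{equation}

The initial values are $F(0)=\ep I_f>0$ and $F'(0)+F(0)=\ep\int ge^{x_1-R}dx\ge0$. Thus $X=2F/F(0)$ satisfies the hypotheses of Lemma \ref{lem-ode} with
\[
b(t)=\left(\frac{\ep I_f}{2\,(2\pi(t+R))^m}\right)^{p-1},
\]
as soon as $\ep I_f\le2(2\pi R)^m$. The conclusion of the lemma is
\begin{equation}\label{eq-final}
\ep^{p-1}\int_0^{T(\ep)}(t+R)^{-m(p-1)}\,dt\le K .
\end{equation}

\subsection{Critical cases}
Here $m(p-1)=1$, and \eqref{eq-final} reads
\[
\ep^{p-1}\ln\big(1+T(\ep)/R\big)\le K .
\]
This proves Theorem \ref{thm-crit}. \qed

\subsection{Subcritical cases}
Here $\theta>0$, and \eqref{eq-final} reads
\[
(T(\ep)+R)^\theta\le R^\theta+\theta K\ep^{-(p-1)} .
\]
Since $\frac{p-1}{\theta}=\frac{2(p-1)}{2-(n-1)(p-1)}$, this proves Theorem \ref{thm-sub}. \qed

\subsection{Remarks on the constants and the data}

\begin{rem}\label{rem-const}
The constants in \cite{STW} are expressed through $L=\alpha_{n-1}R^{m+2}/A_f$, where $\alpha_{n-1}=\pi^m/\Gamma(m+1)$ is the volume of the unit ball of $\R^{n-1}$. We claim that, for small $\ep$, \eqref{eq-final} also holds with $K$ replaced by
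\[
K_*=\frac{26}{p-1}\left(\frac{L}{2^{m+1}(n+1)}\right)^{p-1}.
\]
The scaling $u\mapsto\lambda^{\frac{p-2}{p-1}}u(t/\lambda,x/\lambda)$ preserves the equation and multiplies both sides of the claimed inequality by $\lambda^\theta$. So we may assume $R=4s$ with $s=m+2$. Then $I_f\ge e^{-s}A_f$, and Stirling's bound $\Gamma(s)\le2(s/e)^s$ for $s\ge2$ gives
\[
\frac{2(2\pi)^m}{I_f}\le\frac{2^{m+2}\alpha_{n-1}\Gamma(s)e^s}{(n+1)A_f}\le\frac{L}{2^{m+1}(n+1)} .
\]
Since $p\le3$, we also have $(p-1)C_p=3^q(p+3)\le6\cdot3^{4/3}<26$. Hence $K\le K_*$, which proves the claim.

For $p=p_c(n)$, we have $K_*\le26(n-1)4^{-p}L^{p-1}$. The constant in Section 4.1 of the arXiv version of \cite{STW} is larger, since it equals
\[
4^{-p}\max\{n+1,4\}(n+1)^2p^mL^{p-1}\ge32(n-1)4^{-p}L^{p-1}.
\]
(We read the exponent $\frac2{n+1}$ printed there as $\frac2{n-1}$, as homogeneity in the data requires.)

For $p<p_c(n)$, the constant in Section 4.2 of that paper, raised to the power $\theta$, is
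\[
8b_0b_1\,p^{\frac{2p}{p-1}}\left(\frac{L}{2^m(n+1)}\right)^{p-1},
\]
where the numbers $b_0,b_1$ defined there satisfy $b_0\ge\frac2p\ge\frac23$ and $b_1\ge\frac{\theta}{p-1}$. Since $p^{p/(p-1)}\ge e$ and $16e^2/3>26$, this exceeds $\theta K_*$. Both explicit bounds of \cite{STW} therefore follow.
\end{rem}

\begin{rem}\label{rem-data}
Radial symmetry was used only to obtain \eqref{eq-class} and \eqref{eq-supp}. For any solution with these two properties, \eqref{eq-final} holds for small $\ep$, with another constant, provided that
\[
\int_{\R^n}(f+g)e^{x_1}\,dx>0 .
\]
After a rotation, this condition follows from the one assumed in \cite{MT}.

To see this, let $X=cF/\ep$, with $c>0$ chosen so that $X'(0)+2X(0)=6$. By \eqref{eq-F}, both $Z=X$ and $Z=X'+X$ satisfy $Z'+2Z\ge6$, and so $Z\ge3+(Z(0)-3)e^{-2t}$. Hence both are at least $2$ from some time $t_0$ on, with $t_0$ independent of $\ep$. By \eqref{eq-ODI}, Lemma \ref{lem-ode} applies from time $t_0$ with $b=\big(\ep c^{-1}(2\pi(t+R))^{-m}\big)^{p-1}$, which is at most $1$ for small $\ep$. It gives $\int_0^Tb\,dt\le t_0+C_p$.
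\end{rem}

\end{document}
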